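\documentclass{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{tp}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

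\begin{document}

\title[A short proof of Monge--Kantorovich duality for types]{A short proof of Monge--Kantorovich duality for types in tracial $\mathrm{W}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jekel's Monge--Kantorovich duality for types in tracial von Neumann algebras. As in the original theorem, the dual problem is attained by convex definable predicates that satisfy the duality inequality on every tracial von Neumann algebra. One potential is built from a geometric series of formulas supplied by the compactness theorem. The other is its Legendre transform, which is shown to be definable by completing a square.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transport entered free probability through the Wasserstein distance of Biane and Voiculescu \cite{BV2001}, which compares the non-commutative laws of two tuples of operators. Gangbo, Jekel, Nam, and Shlyakhtenko \cite{GJNS2022} found a dual description of this distance. Jekel \cite{Jekel2023} then showed that duality takes a better form if laws are replaced by complete types in the sense of continuous model theory \cite{BYBHU2008,FHS2014}: the potentials can be taken to be definable predicates, and hence continuous in the logic topology. This continuity is what makes them useful for matrix approximations and free entropy \cite{Jekel2025}. Our purpose is to give a simpler proof of Jekel's duality theorem.

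The classical model for the theorem concerns compactly supported probability measures $\mu$ and $\nu$ on Euclidean space. The largest expected inner product of a coupling equals the least value of $\int \phi\,d\mu + \int \psi\,d\nu$ over convex functions with $\phi(x) + \psi(y) \geq \ip{x,y}$; see \cite[Chapter 5]{Villani2009}. To state the version for types, we need some notation (see \S\ref{sec: preliminaries} for definitions).
\begin{itemize}
\item $\rT_{\tr}$ is the theory of tracial von Neumann algebras. For $\cM \models \rT_{\tr}$ and $\bx, \by \in \cM^n$, we use the \emph{real} inner product $\ip{\bx,\by} = \re \sum_j \tr(x_j^* y_j)$ and its norm $\norm{\cdot}_2$.
\item $\mathbb{S}_n(\rT)$ is the set of types of $n$-tuples in models of $\rT$, and $\mu[\phi]$ is the value of a definable predicate $\phi$ at any realization of $\mu$.
\item A \emph{coupling} of $\mu, \nu \in \mathbb{S}_n(\rT)$ is a pair $(\bx,\by)$ of realizations of $\mu$ and $\nu$ in one model of $\rT$. We let $C(\mu,\nu)$ be the supremum of $\ip{\bx,\by}$ over all couplings. A coupling is \emph{optimal} if it attains this supremum, or equivalently, if it minimizes $\norm{\bx - \by}_2$.
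\item A definable predicate $\phi$ is \emph{convex} if every $\phi^{\cM}$ is a convex function on $\cM^n$.
\end{itemize}

\begin{theorem}[{Jekel \cite[Theorem 1.1]{Jekel2023}}] \label{thm: duality}
Let $\rT$ be the complete theory of a tracial von Neumann algebra, and let $\mu, \nu \in \mathbb{S}_n(\rT)$. There are convex $\rT_{\tr}$-definable predicates $\phi$ and $\psi$ with
\begin{equation} \label{eq: admissible}
\phi^{\cM}(\bx) + \psi^{\cM}(\by) \geq \ip{\bx,\by} \quad \text{for all } \cM \models \rT_{\tr} \text{ and all } \bx, \by \in \cM^n,
\end{equation}
and with equality at every optimal coupling of $(\mu,\nu)$. Moreover, $C(\mu,\nu)$ is the minimum of $\mu[\phi] + \nu[\psi]$ over all pairs of convex definable predicates satisfying \eqref{eq: admissible}.
\end{theorem}

There are two difficulties. The first is attainment. The function $C(\mu,\cdot)$ is in general only upper semicontinuous, and one needs a definable predicate that lies above it and touches it at $\nu$. The proof in \cite[\S 4.1]{Jekel2023} uses metrizability of the type space, the Stone--Weierstrass theorem, and a forced limit to find a predicate that vanishes exactly at $\mu$. It uses this predicate as a penalty in a family of suprema, identifies their pointwise limit in a saturated model, and repairs the convergence with a second forced limit. We instead apply the compactness theorem to the condition that $\ip{\bx,\by}$ exceeds $C(\mu,\nu)$ by at least $\epsilon$, and add up the resulting formulas over dyadic $\epsilon$ (Proposition \ref{prop: majorant}). This is a one-point case of the Kat\v{e}tov--Tong insertion theorem \cite{Katetov1951,Tong1952}, and the dyadic sum is the familiar device from Urysohn-type arguments. We prove it directly for formulas.

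The second difficulty is that \eqref{eq: admissible} concerns all of $\cM^n$, whereas quantifiers range only over operator-norm balls. For this reason the Legendre transform of a definable predicate is not obviously definable; see \cite[\S 3.3]{Jekel2025}, where the strongly convex case is treated. In \cite{Jekel2023}, two Legendre transforms are taken over a ball, both are corrected using the distance to the ball, and \eqref{eq: admissible} is then verified by estimating the error terms. We correct only $\phi$, and let $\psi$ be its Legendre transform over all of $\cM^n$. Then \eqref{eq: admissible} and the convexity of $\psi$ are automatic, and a single identity shows that the supremum defining $\psi$ can be restricted to a translate of a ball (Proposition \ref{prop: Legendre}).

The closest later work is Jekel's duality theorem for chronological types \cite[\S 7.2]{Jekel2026}, whose proof he describes as following the original one. It too begins with a predicate that singles out one type. It too uses a potential that is a supremum of affine functions plus a convex correction, and it shows that this potential differs from the quadratic by a function that is Lipschitz in $\norm{\cdot}_1$. We therefore claim no originality for the form of our $\phi$, whose ingredients already occur in \cite{Jekel2023}. Our contribution is the pair of direct arguments in \S\ref{sec: duality}. They need no predicate singling out a type, no penalization limit, no saturated model, and no Lipschitz estimate or subgradient. We do not treat chronological types.

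In \S\ref{sec: preliminaries} we recall the definitions and three standard facts. The whole proof is in \S\ref{sec: duality}.

\section{Preliminaries} \label{sec: preliminaries}

\subsection{Operator-norm balls}

A \emph{tracial von Neumann algebra} $\cM$ is a von Neumann algebra with a given faithful normal tracial state $\tr$. For $r > 0$, we write
\[
D_r^{\cM} = \{ \bx \in \cM^n : \norm{x_j} \leq r \text{ for } j = 1, \dots, n \},
\]
where $\norm{\cdot}$ is the operator norm. This set is convex and closed in the real Hilbert space $L^2(\cM)^n$. Thus the following fact applies to it and to its translates.

\begin{fact}[Nearest points] \label{fact: projection}
Let $K$ be a nonempty closed convex subset of a real Hilbert space. For every vector $\bx$ there is $\bx' \in K$ such that $\norm{\bx' - \bw}_2 \leq \norm{\bx - \bw}_2$ for all $\bw \in K$.
\end{fact}

Indeed, the point $\bx'$ of $K$ nearest to $\bx$ satisfies $\ip{\bx - \bx', \bw - \bx'} \leq 0$ for $\bw \in K$; see \cite[Chapter 3]{BC2017}.

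\subsection{Types and definable predicates}

We use the language of \cite{FHS2014}. \emph{Formulas} are generated from the real and imaginary parts of traces of $*$-polynomials by applying continuous functions $\R^k \to \R$ and by taking the supremum or infimum of a variable over an operator-norm ball. The \emph{type} $\tp^{\cM}(\bx)$ is the map $\theta \mapsto \theta^{\cM}(\bx)$ on formulas in $n$ variables. It records in particular the values of all sentences, so an algebra that realizes a type in $\mathbb{S}_n(\rT)$ is a model of $\rT$. When $\rT$ is complete, any two of its types have a coupling \cite[\S 8]{BYBHU2008}.

\begin{definition}
A \emph{$\rT_{\tr}$-definable predicate} is a family of functions $\phi^{\cM}: \cM^n \to \R$, for $\cM \models \rT_{\tr}$, with the following property: given $r, \epsilon > 0$, some formula $\theta$ satisfies $|\phi^{\cM} - \theta^{\cM}| \leq \epsilon$ on $D_r^{\cM}$ for all $\cM$.
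\end{definition}

From now on, ``definable'' means $\rT_{\tr}$-definable. A definable predicate is bounded on each ball, and its value at a tuple depends only on the type of that tuple.

\begin{fact}[Closure properties] \label{fact: closure}
Definable predicates are closed under linear combinations, uniform limits, substitution of $\by + \bz$ for a tuple of variables, and suprema and infima of a tuple of variables over a ball.
\end{fact}

Each of these is immediate from the definition, using $D_r + D_s \subseteq D_{r+s}$ and $|\sup f - \sup g| \leq \sup |f - g|$.

\begin{fact}[Compactness theorem; {\cite[Theorem 5.8]{BYBHU2008}, \cite{FHS2014}}] \label{fact: compactness}
Let $r > 0$, and let $\Sigma$ be a set of conditions $\theta(\bx,\by) \leq c$, where $\theta$ is a formula and $c \in \R$. Suppose that each finite subset of $\Sigma$ is satisfied by some $\bx, \by \in D_r^{\cM}$ in some $\cM \models \rT_{\tr}$. Then the same is true of $\Sigma$.
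\end{fact}

Note that $\tp(\bx) = \mu$ is expressed by the set of conditions $|\theta(\bx) - \mu[\theta]| \leq 0$, where $\theta$ ranges over all formulas.

\section{Monge--Kantorovich duality} \label{sec: duality}

Let $\rT$, $\mu$, and $\nu$ be as in Theorem \ref{thm: duality}, and put $C = C(\mu,\nu)$. Choose $r$ so that $\mu$ and $\nu$ each have a realization in a ball $D_r$. Then all of their realizations lie in $D_r$, because the distance to this closed set is a formula. In particular, $|C| \leq nr^2$.

\subsection{A majorant that is exact at $\nu$}

\begin{proposition} \label{prop: majorant}
There is a definable predicate $\eta$ such that $\nu[\eta] = 0$ and, for every $\cM \models \rT_{\tr}$,
\begin{equation} \label{eq: majorant}
\ip{\bx,\by} - C \leq \eta^{\cM}(\by) \quad \text{whenever } \tp^{\cM}(\bx) = \mu \text{ and } \by \in D_r^{\cM}.
\end{equation}
\end{proposition}

\begin{proof}
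Let $\cB$ be the set of $[0,1]$-valued formulas $\beta$ with $\nu[\beta] = 0$. It is closed under finite maxima. If $\beta^{\cM}(\by) \leq 1/2$ for all $\beta \in \cB$, then $\by$ realizes $\nu$, since $\cB$ contains $\min(1, t|\theta - \nu[\theta]|)$ for every formula $\theta$ and every $t > 0$.

Let $\epsilon_k = 2^{1-k} nr^2$ for $k \geq 0$. By the definition of $C$, for each $k$ the conditions
\[
\tp(\bx) = \mu, \qquad \ip{\bx,\by} - C \geq \epsilon_k, \qquad \beta(\by) \leq 1/2 \quad (\beta \in \cB)
\]
cannot hold simultaneously for $\bx, \by \in D_r^{\cM}$ in any $\cM$. By Fact \ref{fact: compactness}, this remains so with only finitely many of the $\beta$'s. Their maximum $\beta_k \in \cB$ therefore satisfies
\[
\beta_k^{\cM}(\by) > 1/2 \quad \text{whenever } \tp^{\cM}(\bx) = \mu, \ \by \in D_r^{\cM}, \text{ and } \ip{\bx,\by} - C \geq \epsilon_k.
\]
Set
\[
\eta = 4 \sum_{k=1}^\infty \epsilon_k \beta_k.
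\]
The series converges uniformly, so $\eta$ is a nonnegative definable predicate with $\nu[\eta] = 0$. The left side of \eqref{eq: majorant} is at most $2nr^2 = \epsilon_0$. If it is positive, then it lies in $(\epsilon_k, 2\epsilon_k]$ for some $k \geq 1$, and $\eta^{\cM}(\by) \geq 4 \epsilon_k \beta_k^{\cM}(\by) > 2 \epsilon_k$. Otherwise \eqref{eq: majorant} holds because $\eta \geq 0$.
\end{proof}

\subsection{A definable Legendre transform}

\begin{proposition} \label{prop: Legendre}
For any definable predicate $\eta$, the functions
\begin{align}
\phi^{\cM}(\bx) &= \sup_{\bb \in D_r^{\cM}} \left[ \ip{\bx,\bb} - \eta^{\cM}(\bb) \right] + \frac{1}{2} \inf_{\ba \in D_r^{\cM}} \norm{\bx - \ba}_2^2, \label{eq: phi} \\
\psi^{\cM}(\by) &= \sup_{\bx \in \cM^n} \left[ \ip{\bx,\by} - \phi^{\cM}(\bx) \right] \label{eq: psi}
\end{align}
are convex definable predicates.
\end{proposition}

\begin{proof}
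Suprema of affine functions are convex, as is the squared distance to a convex set. Hence $\phi$ and $\psi$ are convex. By Fact \ref{fact: closure}, $\phi$ is definable.

To see that $\psi$ is definable, fix $\by \in \cM^n$ and complete the square in $\bx$:
\begin{equation} \label{eq: square}
\phi^{\cM}(\bx) - \ip{\bx,\by} = \sup_{\bb \in D_r^{\cM}} \inf_{\ba \in D_r^{\cM}} \left[ \tfrac{1}{2} \norm{\bx - (\by + \ba - \bb)}_2^2 - \ip{\ba, \by - \bb} - \tfrac{1}{2} \norm{\by - \bb}_2^2 - \eta^{\cM}(\bb) \right].
\end{equation}
On the right side, $\bx$ appears only through its distances to the points $\by + \ba - \bb$, all of which lie in $K = \by + D_{2r}^{\cM}$. Replacing $\bx$ by the point $\bx' \in K$ from Fact \ref{fact: projection} increases none of these distances, so it does not increase \eqref{eq: square}. Thus the supremum in \eqref{eq: psi} may be taken over $K$, that is,
\[
\psi^{\cM}(\by) = \sup_{\bz \in D_{2r}^{\cM}} \left[ \ip{\by + \bz, \by} - \phi^{\cM}(\by + \bz) \right].
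\]
By Fact \ref{fact: closure}, this is a definable predicate; in particular, it is finite.
\end{proof}

\subsection{Proof of duality}

\begin{proof}[Proof of Theorem \ref{thm: duality}]
Take $\eta$ from Proposition \ref{prop: majorant}, and define $\phi$ and $\psi$ by \eqref{eq: phi} and \eqref{eq: psi}. They are convex definable predicates, and \eqref{eq: admissible} holds by the definition of $\psi$.

If $\bx$ realizes $\mu$, then the second term of \eqref{eq: phi} is zero, and the first is at most $C$ by \eqref{eq: majorant}. So $\mu[\phi] \leq C$. If $\by$ realizes $\nu$ in $\cM$, then taking $\bb = \by$ in \eqref{eq: phi} gives $\phi^{\cM}(\bx) \geq \ip{\bx,\by}$ for every $\bx \in \cM^n$. So $\nu[\psi] \leq 0$.

Conversely, for any pair of definable predicates satisfying \eqref{eq: admissible}, evaluating on couplings and taking the supremum shows that the value of the pair at $(\mu,\nu)$ is at least $C$. Therefore $\mu[\phi] + \nu[\psi] = C$, and this is the minimum. At an optimal coupling, both sides of \eqref{eq: admissible} equal $C$.
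\end{proof}

\begin{remark}
The proof never uses separability of the language. It applies unchanged when the language of tracial von Neumann algebras is expanded by any set of constants, so Theorem \ref{thm: duality} also holds for types over an arbitrary set of parameters, with predicates definable over that set.
\end{remark}

\end{document}
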